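# The area law for the master field on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master field describes the Wilson loops of planar Yang–Mills theory with structure group $U(N)$ as $N\to\infty$. We prove that, on a large loop with finitely many self-intersections, it decays at a rate given exactly by the least area of a spanning disc, and we compute the prefactor. The same law holds for lattice gauge theory on $\mathbb Z^2$ at every coupling. It extends to each order in $1/N$ at which the Douglas condition is satisfied. We also construct a loop which retraces its edges and for which the decay is strictly faster.

## 1 Introduction

In 1974, Wilson proposed to detect confinement through the *area law*: the expected trace of the holonomy along a large loop should decay exponentially in the least area of a surface bounded by the loop [32]. On the plane, the Yang–Mills measure was constructed by Gross, King and Sengupta [18] and by Driver [15]. The large $N$ limit $\Phi$ of its Wilson loops, called the *master field*, was constructed by Anshelevich and Sengupta [2] and by Lévy [25]. On a simple loop of area $A$, it equals $e^{-A/2}$.

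We are concerned here with loops that intersect themselves. Since the computations of Kazakov and Kostov [22] and of Bralić [7], it has been known that $\Phi$ is then a sum of exponentials of the areas of the faces, with polynomial coefficients. These expressions have been read as sums over surfaces by Gross and Taylor [16], and related to maps of minimal area in [20, 1]. Park, Pfeffer, Sheffield and Yu proved a surface sum formula and observed, on a list of examples, that the leading exponent at large area is half the least area of a spanning disc [29, Section 6.2]. Surface sums carry signs, so they bound $|\Phi|$ only from above. The problem is to decide whether the discs of least area can cancel one another.

The same problem arises on the lattice, where Chatterjee asked for an area law lower bound at large $N$ [10]. At strong coupling, Basu and Ganguly proved one for simple loops of $\mathbb Z^2$ [3]. They showed that it fails for general loops when the area is that of a 2-chain, and left open the possibility of a law for another notion of area. Borga, Cao and Shogren-Knaak computed the powers of simple loops and the loops with at most three crossings [6]. For the heat kernel action on $\mathbb Z^d$, an area law upper bound is due to Lemoine [24].

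Theorem 2.1 shows that there is no cancellation for any loop with finitely many self-intersections, nor for any power of such a loop. The rate is the least area of a disc, and the degree of the prefactor is a number of branch points. The theorem covers a large class of free holonomy fields, and Wilson's action on $\mathbb Z^2$ at every coupling. Theorem 2.2 treats several loops and all orders in $1/N$, where surfaces of higher topological type replace discs. Finally, Theorem 2.3 shows that the law is false for arbitrary loops. We do not consider dimensions greater than two.

We expand Wilson loops in the traces of the powers of the face holonomies, and compute the coefficients by integrating over the edges. This computation uses the Weingarten calculus [11, 27] in the geometric form due to Magee and Puder [26], which Cao, Park and Sheffield developed for lattice gauge theory [8]. The new point is an extremal argument. A negative sign requires four pieces of boundary to meet over an edge. Since an edge has only two sides, this cannot happen on a surface of least area with as many branch points as possible.

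Section 2 contains the definitions and the three theorems. The expansion and the extremal argument occupy Section 3, which ends with the proof of Theorems 2.1 and 2.2. Theorem 2.3 is proved in Section 4.

## 2 Definitions and main results

We first recall the fields under study, then define the areas with which they will be compared.

### 2.1 Holonomy fields

A *graph* $\mathbb G$ is a finite connected graph embedded in $\mathbb R^2$, with oriented rectifiable edges. A *loop* is a non-empty closed walk in a graph, written as a word in the edges and their inverses. Each edge has two *sides*. A bounded face $F$ has an area $|F|$ and a boundary $\partial F$, which is the anticlockwise loop running once along each side that faces $F$.

The fundamental group of $\mathbb G$ has a free basis $(\lambda_F)$, indexed by the bounded faces, such that $\lambda_F$ is freely homotopic to $\partial F$ [25]. Up to conjugacy, every loop is a word in this basis. Once unitaries are assigned to the $\lambda_F$, the *holonomy* of a loop is the value of that word.

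**Definition 2.1.** In the $U(N)$ Yang–Mills field at scale $t$, the holonomies $H_{\lambda_F}$ are independent, and $H_{\lambda_F}$ has the law of the Brownian motion on $U(N)$ at time $t|F|$. The generator of this motion is $\frac12\Delta$, for the inner product $N\operatorname{Tr}(X^*Y)$.

Working at scale $t$ amounts to dilating the loops by $\sqrt t$.

Let $\mathbb T$ be $\mathbb R_+$ or $\mathbb N$. By a *semigroup* we mean a weakly continuous family $(\mu_s)_{s\in\mathbb T}$ of probability measures on the unit circle, invariant under complex conjugation, such that
$$\mu_s\boxtimes\mu_{s'}=\mu_{s+s'},\qquad \int z\,d\mu_s=e^{-\sigma s}\quad\text{for some }\sigma>0 .$$
Here $\boxtimes$ is the free multiplicative convolution [31]. We set
$$\theta=1-e^{2\sigma}\int z^2\,d\mu_1 .$$

**Definition 2.2.** Suppose that $t|F|\in\mathbb T$ for every bounded face $F$. Let the $h_{\lambda_F}$ be free unitaries with laws $\mu_{t|F|}$, in an algebra with trace $\tau$. For a loop $l$, we set $\Phi_t(l)=\tau(h_l)$.

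There are three examples to keep in mind.

- The free unitary Brownian motion [5] has $\sigma=\frac12$ and $\theta=1$. Then $\Phi_t(l)=\lim_N\frac1N\mathbb E\operatorname{Tr}H_l$ is the master field [25].
- Other semigroups indexed by $\mathbb R_+$ give free planar Markovian holonomy fields, constructed by Cébron, Dahlqvist and Gabriel [9].
- Consider the $U(N)$ lattice theory on $\mathbb Z^2$ with plaquette weight $\exp(\beta N\operatorname{Re}\operatorname{Tr}U)$, where $\beta>0$. Let $\mu_1$ be the limiting spectral law of a plaquette. Plaquette holonomies are independent, hence asymptotically free, so the large $N$ Wilson loop of the dilated lattice loop $m\cdot l$ is $\Phi_{m^2}(l)$. The first two moments of $\mu_1$ are $(\beta/2,0)$ for $\beta\le1$ and $(1-\frac1{2\beta},(1-\frac1\beta)^2)$ for $\beta\ge1$ [17, 19]. Thus $\theta>0$ for every $\beta$.

### 2.2 Spanning surfaces

Let $L=(l_1,\dots,l_n)$ be a family of loops in $\mathbb G$.

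**Definition 2.3.** A *spanning surface* of $L$ is a Lipschitz map $f:\Sigma\to\mathbb R^2$, where $\Sigma$ is a compact oriented surface without closed components, whose $n$ boundary circles are sent by $f$ to parametrizations of $l_1,\dots,l_n$. Its area is $\int_\Sigma|\operatorname{Jac}f|$. For an integer $\chi\equiv n\pmod 2$, we denote by $A_\chi(L)$ the infimum of the areas of the spanning surfaces with $\chi(\Sigma)\ge\chi$.

We have $A_\chi(L)=\infty$ exactly when $\chi>n$. For one loop, $A(l)=A_1(l)$ is the least area of a spanning disc, also called the minimal homotopy area. The inequality $A_\chi(L)<A_{\chi+2}(L)$ is the *Douglas condition*. It always holds for $\chi=n$.

**Definition 2.4.** A family of loops is *admissible* in each of the following cases.

(a) Taken together, its loops use each edge at most once, counting both directions.

(b) It consists of one loop $c^k$, where $k\ge1$ and $c$ uses each edge at most once. We then take for $\mathbb G$ the image of $c$.

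Every rectifiable closed curve with finitely many self-intersections is admissible.

### 2.3 Main results

**Theorem 2.1.** *Let $l$ be an admissible loop. There are an integer $d\ge0$ and a number $V>0$, depending only on $l$, such that for every semigroup with $\theta\ne0$,*
$$\Phi_t(l)=V\,(-\theta t)^d\,e^{-\sigma tA(l)}\,\big(1+O(1/t)\big),\qquad t\to\infty .$$
*In particular, the master field satisfies $-\frac2t\log|\Phi_t(l)|\to A(l)$.*

The integer $d$ is the largest number of branch points of a disc of least area, in the sense made precise in Section 3.4. The constant $V$ is given by (3.7).

For any family $L$, we shall see that for all $N$ large enough there is a convergent expansion
$$\mathbb E\Big[\prod_{i=1}^n\operatorname{Tr}H_{l_i}\Big]=\sum_{\chi=n,n-2,\dots}N^\chi\,W_\chi(t). \tag{2.1}$$

**Theorem 2.2.** *Let $L$ be admissible, and assume that $A_\chi(L)<A_{\chi+2}(L)$. There are an integer $d\ge0$ and a number $V>0$ such that*
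$$W_\chi(t)=V\,(-t)^d\,e^{-tA_\chi(L)/2}\,\big(1+O(1/t)\big).$$

The Douglas condition cannot be dropped: for a simple loop, $W_\chi$ vanishes for all $\chi<1$. Our last result shows that some hypothesis on the loop is needed as well.

**Theorem 2.3.** *There is a loop $l$ in $\mathbb Z^2$ such that $A(l)\le54$ and, for every semigroup, $|\Phi_t(l)|\le C(1+t)^Ce^{-56\sigma t}$ for some constant $C$.*

## 3 Expansion and positivity

### 3.1 Fillings

We begin by replacing spanning surfaces with combinatorial objects. A *type* is a finite multiset $M$ of pairs $(F,k)$, where $F$ is a bounded face and $k\in\mathbb Z\setminus\{0\}$. We write $\#M$ for its cardinality, and set
$$\deg M=\sum_{(F,k)\in M}|k|,\qquad |M|=\sum_{(F,k)\in M}|k|\,|F|,\qquad b(M)=\deg M-\#M .$$
Only finitely many types have $|M|$ below a given bound.

**Definition 3.1.** A *filling* of $L$ of type $M$ is a continuous map $f:S\to\mathbb G$ from a compact oriented surface with $n+\#M$ boundary circles, such that:

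1. the first $n$ circles are mapped to $l_1,\dots,l_n$;
2. the other circles, called *holes*, are mapped to the loops $(\partial F)^{-k}$, for $(F,k)\in M$;
3. every component of $S$ contains one of the first $n$ circles.

Let $\widehat S$ be the surface obtained by capping each hole with a disc. The *characteristic* of the filling is $\chi(\widehat S)=\chi(S)+\#M$, and its *area* is $|M|$.

It suffices to have the boundary values up to homotopy, since they can be corrected in a collar. One may think of the cap of a hole $(F,k)$ as a $|k|$-fold cover of $F$ branched at one point. Then $b(M)$ counts the branch points with multiplicity.

For discs, the next lemma is the known description of the minimal homotopy area as a weighted cancellation norm [28].

**Lemma 3.1.** *$A_\chi(L)$ is the least area of a filling of $L$ of characteristic at least $\chi$.*

*Proof.* Let $f:\Sigma\to\mathbb R^2$ be a spanning surface. By the area formula, its area is $\int\#f^{-1}(x)\,dx$. Moreover, for almost every $x$, the set $f^{-1}(x)$ is finite and $f$ has an invertible differential at each of its points. Choose such a point $x_F$ in each bounded face, with $\#f^{-1}(x_F)$ at most the mean of $\#f^{-1}$ over $F$. Remove a small disc around each preimage, and compose $f$ with a retraction of $\mathbb R^2\setminus\{x_F\}_F$ onto $\mathbb G$. The result is a filling with exponents $k=\pm1$, of characteristic $\chi(\Sigma)$, whose area does not exceed that of $f$.

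Conversely, a filling can be made Lipschitz, and as a map to the plane it has zero area. It remains to span $(\partial F)^k$ by a disc of area at most $|k||F|+\varepsilon$. We may assume that $k>0$. Let $\varphi$ be a Riemann map of $F$, whose boundary values parametrize $\partial F$. For $r<1$, the disc $z\mapsto\varphi(rz^k)$ has area at most $k|F|$. As $r\to1$, its boundary converges uniformly to $(\partial F)^k$, and it is not longer than that loop, being a Poisson average of it. After a joint Lipschitz reparametrization, the linear homotopy between the two loops therefore has area tending to $0$. ∎

In particular, $A(l)$ is the least value of $\sum|k_j||F_j|$ over the ways of writing $l$ as a product of conjugates of the $\lambda_{F_j}^{k_j}$.

### 3.2 Diagrams

Let $w_1,\dots,w_m$ be loops in $\mathbb G$. Assume that each edge $e$ occurs in these words as many times as $e^{-1}$, say $q_e$ times. Fix a total order on the occurrences of $e$. A sequence of transpositions $(a_1\,b_1),\dots,(a_r\,b_r)$ is *monotone* if $a_j<b_j$ for all $j$ and $b_1\le\dots\le b_r$.

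**Definition 3.2.** A *diagram* $D$ consists, for each edge $e$, of

- a bijection $\pi_e^0$ from the occurrences of $e$ to those of $e^{-1}$;
- a monotone sequence of $r_e\ge0$ transpositions of the occurrences of $e$.

We set $\pi_e^j=\pi_e^{j-1}\circ(a_j\,b_j)$ and $r(D)=\sum_er_e$. A diagram with $r(D)=0$ is called a *pairing*.

Following [26], we attach to $D$ an oriented surface $S_D$ with a map to $\mathbb G$. Mark $r_e+1$ points along each edge $e$, numbered from $0$ to $r_e$. Take one circle for each word $w_i$. Join the $j$-th marked point of each occurrence of $e$, by an arc, to the $j$-th marked point of its image under $\pi_e^j$. Finally, glue a disc along each cycle that alternately follows a circle forwards and crosses an arc. These discs are of three kinds.

- Between the marked points $j-1$ and $j$ of $e$, there is one *octagon*. It meets the boundary along four segments, which lie in four distinct occurrences of $e^{\pm1}$.
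- Between the same two points, there are $q_e-2$ rectangles.
- The remaining discs, say $v$ of them, are the *vertex discs*.

Each arc is mapped to a marked point, each octagon or rectangle into an interval of an edge, and each vertex disc into the star of a vertex. Counting cells gives
$$\chi(S_D)=v+\sum_e r_e(q_e-1)-\sum_e(r_e+1)q_e=v-\sum_eq_e-r(D).$$

Let $\mathbb E_0$ denote the expectation when the edges carry independent Haar unitaries of size $N$. We recall the Weingarten formula [11, 27]. For a Haar unitary $U$ and $N\ge q$,
$$\mathbb E\prod_{a=1}^qU_{i_aj_a}\overline{U_{i'_aj'_a}}=\sum_{\pi,\rho\in\mathfrak S_q}\ \prod_a\delta_{i_a,i'_{\pi(a)}}\delta_{j_a,j'_{\rho(a)}}\ \sum_{r\ge0}\frac{(-1)^r\,\nu_r(\pi^{-1}\rho)}{N^{q+r}},$$
where $\nu_r(\omega)$ is the number of monotone sequences of length $r$ with product $\omega$. The series converges absolutely. When this formula is applied to a product of traces, one free index remains for each vertex disc. Hence, for large $N$,
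$$\mathbb E_0\Big[\prod_i\operatorname{Tr}H_{w_i}\Big]=\sum_D(-1)^{r(D)}N^{\chi(S_D)}. \tag{3.1}$$
Both sides vanish if some edge is unbalanced.

Monotone sequences on disjoint subsets of an ordered set can be merged into a monotone sequence in exactly one way. A diagram is therefore the same thing as a partition of the words together with a connected diagram on each block. The weights in (3.1) are multiplicative over the blocks.

Now take the words $l_1,\dots,l_n$ and $(\partial F)^{-k}$, for $(F,k)\in M$. A diagram on these words is *rooted* if each of its components contains some $l_i$. In that case $S_D$ is a filling of $L$ of type $M$. The converse is a standard transversality argument, which goes back to Culler [12].

**Lemma 3.2.** *If $L$ has a filling of type $M$ and characteristic $\chi$, it has a rooted pairing of type $M'\subset M$ and characteristic at least $\chi$.*

*Proof.* Make $f:S\to\mathbb G$ transverse to the midpoints of the edges. Their preimage consists of circles and arcs. Since $S$ is oriented, each arc joins an occurrence of some $e$ to an occurrence of $e^{-1}$. Keep the boundary circles that are linked to some $l_i$ by a chain of arcs. They carry a rooted pairing $D$ of some type $M'\subset M$.

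Let $R\subset\widehat S$ be a regular neighbourhood of these circles and arcs, together with the caps of the holes that were kept. Let $j$ be the number of boundary circles of $R$ other than the $l_i$. We obtain $\widehat S_D$ by gluing $j$ discs to $R$. We obtain $\widehat S$ by gluing, along the same $j$ circles, a surface without closed components. The Euler characteristic of that surface is at most $j$, so $\chi(\widehat S)\le\chi(\widehat S_D)$. ∎

### 3.3 Expansion of Wilson loops

Write $p_{F,k}=\operatorname{Tr}H_{\lambda_F}^k$ and $p_M=\prod_{(F,k)\in M}p_{F,k}$. If $(F,k)$ has multiplicity $n_{F,k}$ in $M$, we set $z_M=\prod_{F,k}|k|^{n_{F,k}}\,n_{F,k}!$. Define
$$C_\chi(M)=\frac1{z_M}\sum_D(-1)^{r(D)}, \tag{3.2}$$
where the finite sum runs over the rooted diagrams of type $M$ and characteristic $\chi$. Thus $C_\chi(M)=0$ unless $L$ has a filling of that type and characteristic.

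Under $\mathbb E_0$, the $H_{\lambda_F}$ are independent Haar unitaries. We shall use the theorem of Diaconis and Shahshahani, in the form given in [14]: for a Haar unitary $U$, any given joint moment of the $\operatorname{Tr}U^k$, $k\ge1$, and of their conjugates is *equal*, for large $N$, to that of independent centred complex Gaussian variables of variances $k$.

Consider the Wick products
$$:\!p_M\!:\;=e^{-B}p_M,\qquad B=\sum_F\sum_{k\ge1}k\,\frac{\partial^2}{\partial p_{F,k}\,\partial p_{F,-k}} .$$
In bounded degree and for large $N$, they are orthogonal under $\mathbb E_0$, with squared norms $z_M$. They also satisfy
$$p_M=\sum_{M'\subset M}:\!p_{M'}\!:\ \mathbb E_0[p_{M\setminus M'}],$$
where $M$ is regarded as a labelled family. They are the power sum counterparts of Koike's rational characters [23], which have been applied to Wilson loops in [13].

**Proposition 3.1.** *Let $\Psi$ be the average of $\prod_i\operatorname{Tr}H_{l_i}$ under independent uniform conjugations of the $H_{\lambda_F}$. For all $N$ large enough,*
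$$\Psi=\sum_M\Big(\sum_\chi C_\chi(M)N^\chi\Big)\,N^{-\#M}:\!p_M\!:\ , \tag{3.3}$$
*and only finitely many types contribute. Consequently, for one loop $l$ and arbitrary free unitaries $h_{\lambda_F}$,*
$$\tau(h_l)=\sum_MC_1(M)\prod_{(F,k)\in M}\tau\big(h_{\lambda_F}^k\big). \tag{3.4}$$

*Proof.* By the Weingarten formula applied to the conjugating matrices, $\Psi$ is a linear combination of the $p_M$, with $\deg M$ bounded independently of $N$. Let $c_M$ be the sum of $(-1)^{r(D)}N^{\chi(S_D)}$ over the rooted diagrams of type $M$. Separating in (3.1) the components that contain no $l_i$, we find
$$\mathbb E_0[\Psi\,\overline{p_M}]=\sum_{M'\subset M}c_{M'}\,\mathbb E_0[\overline{p_{M\setminus M'}}].$$
By induction on $\#M$, we get $c_M=\mathbb E_0[\Psi\,\overline{:\!p_M\!:}]$. Orthogonality gives (3.3). It also shows that the series $c_M$ vanishes identically when $\deg M$ exceeds the bound above.

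For (3.4), take $n=1$ and evaluate $\Psi/N$ at deterministic matrices whose spectral laws converge to those of the $h_{\lambda_F}$. It converges to $\tau(h_l)$, by Voiculescu's asymptotic freeness theorem [31]. In the variables $x_{F,k}=p_{F,k}/N$, we have $N^{-\#M}\!:\!p_M\!:\;=e^{-B/N^2}x_M$, and this converges to the product of moments in (3.4). ∎

Two computations remain, both on a single face.

**Lemma 3.3.** *For every semigroup and every $k\ge1$, we have $\int z^{\pm k}d\mu_s=e^{-\sigma ks}P_k(s)$, where $P_k$ is a polynomial of the form*
$$P_k(s)=\frac{k^{k-2}}{(k-1)!}(-\theta s)^{k-1}+\text{terms of degree less than }k-1 .$$

*Proof.* Let $\psi_s(z)=\sum_{k\ge1}z^k\int\zeta^kd\mu_s$. The transform $\mathcal S_s(z)=\frac{1+z}z\psi_s^{-1}(z)$ is multiplicative under $\boxtimes$ [31]. Hence $\mathcal S_s(z)=\exp\big(s(\sigma+\theta z+O(z^2))\big)$ as a formal series. By Lagrange inversion,
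$$\int\zeta^kd\mu_s=\frac1k\,[z^{k-1}]\,(1+z)^k\,\mathcal S_s(z)^{-ks/s}=\frac{e^{-\sigma ks}}k\,[z^{k-1}]\,(1+z)^k\,e^{-ks(\theta z+O(z^2))}.$$
The only contribution to $s^{k-1}$ comes from $(-ks\theta z)^{k-1}/(k-1)!$, and no higher power of $s$ occurs. ∎

**Lemma 3.4.** *For the $U(N)$ Yang–Mills field at scale $t$, and $N$ large enough,*
$$\mathbb E\big[N^{-\#M}\!:\!p_M\!:\big]=e^{-t|M|/2}\sum_{j\ge0}N^{-2j}Q_{M,j}(t).$$
*The series converges, the $Q_{M,j}$ are polynomials, and $Q_{M,0}(t)=\prod_{(F,k)\in M}P_{|k|}(t|F|)$, where the $P_k$ are those of the free unitary Brownian motion.*

*Proof.* By independence, we may consider one face at time $s$. The generator $\mathcal L=\frac12\Delta$ commutes with complex conjugation and satisfies the classical identities
$$\mathcal Lp_k=-\frac k2p_k-\frac k{2N}\sum_{j=1}^{k-1}p_jp_{k-j}\quad(k\ge1),\qquad \nabla p_k\cdot\nabla p_{k'}=-\frac{kk'}Np_{k+k'},$$
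where $p_0=N$. It therefore preserves the span $\mathcal V_q$ of the $p_M$ of degree at most $q$. Being symmetric for the Haar measure, it preserves $\mathcal V_q\ominus\mathcal V_{q-1}$, which is spanned by the Wick products of degree $q$. It acts on them as it does on the monomials of $\mathcal V_q/\mathcal V_{q-1}$.

In this quotient, the terms with $kk'<0$ disappear. In the variables $x_k=p_k/N$, the action is
$$-\frac q2-K-N^{-2}J,$$
where $K$ and $J$ do not depend on $N$. Here $K$ is the derivation that splits one trace into two. It is nilpotent in degree $q$, since it increases the number of factors. By Duhamel's formula, the Taylor coefficients of the entire function $\varepsilon\mapsto e^{-s(K+\varepsilon J)}$ are polynomial in $s$.

The expectation is obtained by applying $e^{s\mathcal L}$ and evaluating at the identity matrix. It is therefore the value at $x_k\equiv1$ of
$$e^{-qs/2}\,e^{-B/N^2}\,e^{-s(K+N^{-2}J)}x_M .$$
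This has the required form. Its constant term factorizes, because $e^{-sK}$ is multiplicative. The factors are the limits of $\mathbb E[x_k]$, which are the moments of the free unitary Brownian motion [5]. ∎

The Yang–Mills field is invariant under independent conjugations of the $H_{\lambda_F}$. Taking expectations in (3.3) thus proves (2.1), and we obtain
$$\Phi_t(l)=\sum_Me^{-\sigma t|M|}\,C_1(M)\prod_{(F,k)\in M}P_{|k|}(t|F|),\qquad W_\chi(t)=\sum_Me^{-t|M|/2}\sum_{j\ge0}C_{\chi+2j}(M)\,Q_{M,j}(t). \tag{3.5}$$
All these sums are finite. By Lemma 3.1, every loop, admissible or not, satisfies
$$|\Phi_t(l)|\le C(1+t)^Ce^{-\sigma tA(l)}. \tag{3.6}$$

### 3.4 Extremal fillings

Fix $\chi$ such that $A_\chi(L)<A_{\chi+2}(L)$. A filling of characteristic at least $\chi$ and of area $A_\chi(L)$ then has characteristic exactly $\chi$. Let $d$ be the largest value of $b(M)$ among such fillings. We call a filling *extremal* if it has characteristic $\chi$, area $A_\chi(L)$, and $b(M)=d$.

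Each letter in the word of a hole runs along a definite side of an edge. A *shortcut* in a filling is a properly embedded arc which is mapped to a single interior point of an edge $e$, and whose endpoints lie in two distinct letters of holes that run along the same side of $e$.

**Lemma 3.5.** *An extremal filling has no shortcut.*

*Proof.* Suppose that there is one. Let $F$ be the face on the relevant side, and let $\lambda$ be the loop $\partial F$ started on that side at the image of the arc. Cut $S$ along the arc. This raises $\chi(S)$ by $1$.

Suppose first that the arc joins two different holes. Read from its endpoints, they are $\lambda^{-k}$ and $\lambda^{-k'}$. The cut disconnects nothing, and replaces them by one hole $\lambda^{-k-k'}$. If $k+k'=0$, we close this hole by a disc mapped into $\mathbb G$. In every case we get a filling of characteristic $\chi$. If $k$ and $k'$ have opposite signs, its area is less than $A_\chi(L)$. If they have the same sign, its area is $A_\chi(L)$ and $b$ has increased by $1$. Both are impossible.

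Suppose now that both endpoints lie on one hole $\lambda^{-k}$. They are a whole number of turns apart. The cut replaces the hole by $\lambda^{-j}$ and $\lambda^{-(k-j)}$, where $j$ and $k-j$ are non-zero and of the same sign. The area is unchanged, and the capped surface now has Euler characteristic $\chi+2$. If every component still contains some $l_i$, this contradicts the Douglas condition. Otherwise, exactly one component contains no $l_i$. It has at least one hole, and its capped Euler characteristic is at most $2$. Discarding it leaves a filling of characteristic at least $\chi$ and of area less than $A_\chi(L)$, which is impossible. ∎

**Proposition 3.2.** *Let $L$ be admissible. A rooted diagram $D$ such that $S_D$ is extremal is a pairing.*

*Proof.* If $r(D)>0$, there is an octagon over some edge $e$. It is mapped into an interval. So, given any two of its four boundary segments, we may change the map inside the octagon in such a way that an arc joining these segments is sent to a point. By Lemma 3.5, no two of the segments belong to holes on the same side of $e$. As $e$ has two sides, at least two of the segments belong to the loops $l_i$. In case (a) of Definition 2.4, this is already a contradiction.

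In case (b), the two segments lie at the same place in two different turns of $c^k$. Cut along an arc which joins them and is sent to a point. We get a filling of a pair $(c^j,c^{k-j})$, with $0<j<k$, of the same type $M$ and of characteristic $\chi+1$. By Lemma 3.2, this pair has a rooted pairing of type $M'\subset M$ and characteristic at least $\chi+1$.

Let $e_0$ be an edge of $c$, oriented like $c$, with one side on the unbounded face. Choose one occurrence of $e_0$ in $c^j$ and one in $c^{k-j}$. The pairing joins them, by two disjoint arcs, to two distinct occurrences of $e_0^{-1}$. Since $c$ does not contain $e_0^{-1}$, these occurrences belong to holes. They run along the same side of $e_0$, because the other side faces no bounded face.

Attach an orientation-preserving band between the two loops at the feet of these arcs, and map it to the marked point of $e_0$. We obtain a filling of $c^k$, of type $M'$ and characteristic at least $\chi$. Minimality of the area forces $M'=M$, so this filling is extremal. But the two arcs and the core of the band form a shortcut in it, which contradicts Lemma 3.5. ∎

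### 3.5 Proof of Theorem 2.1 and Theorem 2.2

Theorem 2.1 corresponds to $n=\chi=1$, where the Douglas condition holds. By Lemma 3.1 and the definition of $d$:

- if $|M|<A_\chi(L)$, then $C_{\chi+2j}(M)=0$ for all $j\ge0$;
- if $|M|=A_\chi(L)$, then $C_{\chi+2j}(M)=0$ for all $j\ge1$;
- if $|M|=A_\chi(L)$ and $b(M)>d$, then $C_\chi(M)=0$.

Let $\mathcal E$ be the set of types with $|M|=A_\chi(L)$ and $b(M)=d$. For $M\in\mathcal E$, Proposition 3.2 shows that every sign in (3.2) is positive, so that $C_\chi(M)\ge0$.

Apply Lemma 3.2 to an extremal filling, of type $M$. By minimality of the area, the resulting pairing has type $M$, and by the Douglas condition it has characteristic $\chi$. Thus $C_\chi(M)>0$ for this type. It follows that
$$V=\sum_{M\in\mathcal E}C_\chi(M)\prod_{(F,k)\in M}\frac{|k|^{|k|-2}\,|F|^{|k|-1}}{(|k|-1)!}\;>\;0. \tag{3.7}$$

By Lemmas 3.3 and 3.4, the types of area $A_\chi(L)$ contribute to (3.5) the exponential $e^{-\sigma tA_\chi(L)}$ times a polynomial with leading term $V(-\theta t)^d$. For $W_\chi$, one takes $\sigma=\frac12$ and $\theta=1$. The finitely many other types have strictly larger area. This proves both theorems. ∎

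**Remark 3.1.** Consider a loop with one inner curl, which winds once around $F_1$ and twice around $F_2$. The only extremal type is $\{(F_1,1),(F_2,2)\}$, with $d=1$ and $V=|F_2|$. This agrees with the classical value $(1-t|F_2|)\,e^{-t(|F_1|+2|F_2|)/2}$ of the master field [22, 7].

## 4 A loop with a faster decay

The loop of Theorem 2.3 is the fourth power of a word $g$ that can be filled in two unrelated ways. The first way is the cheaper one for $g^3$, and the second is the cheaper one for $g$. Using both gives a small disc for $g^4$, but the terms that mix the two ways cancel.

In the free group on $u$ and $v$, set
$$w=vu,\qquad y=w^9,\qquad g=u\,y\,u^{-1}y^{-1}.$$
Since $y$ commutes with $w$, we have
$$g=u\cdot(yu^{-1}y^{-1})=v^{-1}\cdot(yvy^{-1}). \tag{4.1}$$
The high power $y$ will behave like a new letter commuting with $w$, as in Baumslag's method [4].

### 4.1 Cancellation of the mixed terms

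We regard $u$ and $v$ as the basis attached to a graph with two bounded faces, and consider the coefficients $C_1(M)$ of the loop $g^4$. Types are now multisets of pairs $(u,k)$ and $(v,k)$.

**Proposition 4.1.** *If $C_1(M)\ne0$ and $\deg M\le8$, then $\deg M=8$ and $M$ involves only one of $u$ and $v$.*

*Proof.* For a single loop, the rooted diagrams are the connected ones. Hence $z_MC_1(M)$ is the coefficient of $N^{1-\#M}$ in the joint cumulant $\kappa$ of $\operatorname{Tr}g^4$ and of the traces of the holes $u^{-k}$ and $v^{-k}$, where $u$ and $v$ are independent Haar unitaries. We compute $\kappa$ in the variables $u$ and $w$, which are also independent Haar unitaries, with $v=wu^{-1}$.

*Step 1: integration.* We integrate first over $u$. This gives a sum over diagrams in the single letter $u$, as in (3.1). A vertex disc now contributes $\operatorname{Tr}w^{i+9j}$ instead of $N$, where $i$ and $j$ are the signed numbers of letters $w$ and $y$ on its boundary. Apart from those inside the letters $y$, there are at most $8$ letters $w^{\pm1}$ in all. So an exponent $i+9j$ vanishes only if $(i,j)=0$, and the exponents of two discs are opposite only if their pairs $(i,j)$ are opposite.

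We then integrate over $w$, by the theorem of Diaconis and Shahshahani. The discs with non-zero exponents are matched in pairs with opposite exponents, and each pair has weight $|i+9j|$. Replace each such pair of discs by an annulus, and call $S$ the resulting surface. The term has weight
$$(-1)^r\,N^{\chi(S)}\prod_{\text{annuli}}|i+9j|,$$
which is multiplicative over the components of $S$. Thus $\kappa$ is the sum of the connected terms, and $z_MC_1(M)$ comes from those in which $S$ is connected and planar.

*Step 2: levels.* Take such a planar term. The signed count of the letters $y$ vanishes around each disc, and takes opposite values on the two boundaries of each annulus. It therefore extends to an integer cocycle on $S$. This cocycle vanishes on every boundary circle, and $S$ is planar, so it is a coboundary. In other words, there is an integer *level* which changes by $\pm1$ along $y^{\pm1}$, and is constant along the other letters and along the arcs.

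Normalize it so that the four letters $u$ of $(uyu^{-1}y^{-1})^4$ have level $0$. The four letters $u^{-1}$ then have level $1$, and each hole has a constant level. Arcs join letters of equal level. So the holes of level $0$ contain at least four letters $u^{-1}$, and the holes of level $1$ contain at least four letters $u$. A hole of exponent $k$ contains exactly $|k|$ letters $u^{\pm1}$. Hence $\deg M=8$, and the holes contain no further letter $u^{\pm1}$.

It follows that a hole has level $0$ if it contains $u^{-1}$, and level $1$ if it contains $u$. Moreover, every hole is joined directly to the loop by arcs. Removing the annuli therefore leaves $S$ connected. As $S$ is planar, there is no annulus.

*Step 3: separation of the levels.* Rename $u$ as $u_0$ or $u_1$ according to its level, and erase the letters $y$. Set $v_i=wu_i^{-1}$ and $g'=u_0u_1^{-1}$. The loop becomes $g'^4$, and the holes become words of the forms
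$$u_0^{-k},\qquad u_1^{k},\qquad v_0^{k},\qquad v_1^{-k}\qquad(k>0),$$
which are determined by $M$. Let $\kappa'$ be the joint cumulant of the traces of $g'^4$ and of these words, where $u_0,u_1,w$ are independent Haar unitaries.

Expand $\kappa'$ as in Step 1. Every hole is again joined directly to the loop, so the planar terms have no annulus. Renaming sends the planar terms of $\kappa$ to those of $\kappa'$, with the same sign. This map is a bijection. Indeed, the two monotone sequences merge in a unique way, and once the letters $y$ are restored, their signed count around any vertex disc is a total change of level, hence zero. So $z_MC_1(M)$ is also the coefficient of $N^{1-\#M}$ in $\kappa'$.

*Step 4: orthogonality.* Assume that $M$ involves both $u$ and $v$. Let $X$ be the product of the traces of the holes $u_0^{-k}$ and $u_1^k$, and let $Y$ be that of the holes $v_0^k$ and $v_1^{-k}$. Any non-empty product of traces of holes has mean zero, as one sees by multiplying $u_0$ or $u_1$ by a phase. Therefore
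$$\kappa'=\mathbb E\big[\operatorname{Tr}(g'^4)\,XY\big].$$

The matrices $g',u_1,v_1$ are independent Haar unitaries, and we have $u_0^{-1}=u_1^{-1}g'^{-1}$ and $v_0=v_1g'^{-1}$. Thus $X$ and $Y$ are independent given $g'$. Their conditional expectations are class functions of $g'$, and homogeneous polynomials in the entries of $g'^{-1}$.

If $X$ contains no $u_0$, then $\mathbb E[X\mid g']=0$, by the phase invariance of $u_1$. Similarly, $\mathbb E[Y\mid g']=0$ if $Y$ contains no $v_0$. In the remaining case, both polynomials have positive degree. Their product is then a linear combination of products of at least two traces $\operatorname{Tr}g'^{-j}$, with $j\ge1$. By the theorem of Diaconis and Shahshahani, such a product has mean zero against $\operatorname{Tr}g'^4$. In every case $\kappa'=0$ for large $N$, and so $C_1(M)=0$. ∎

### 4.2 Proof of Theorem 2.3

We use the following special case of a theorem of Ivanov and Klyachko.

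**Theorem 4.1** ([21]). *In a free group with a given basis, let $h$ be an element which is not conjugate to a power of a basis element, and let $k\ge1$. Writing $h^k$ as a product of conjugates of powers of basis elements requires at least $k+1$ factors.*

Take a graph in $\mathbb Z^2$ with three bounded faces of areas $4$, $4$ and $7$, and let $a,b,v$ be the corresponding basis. Substitute $u=aba^{-1}b^{-1}$ in the word $g$, and set $l=g^4$.

*The area.* We have $A(u)\le8$. Deleting the first, fourth, seventh and tenth letters of $u^3$ leaves the trivial word $b\,a^{-1}a\,b\,b^{-1}a\,a^{-1}b^{-1}$, so $A(u^3)\le16$. This saving is a known relative of Culler's identity for the cube of a commutator [12]; see also [30].

By (4.1), $g^3$ is the product of $u^3$ and of three conjugates of $u^{-1}$, while $g$ is the product of $v^{-1}$ and of a conjugate of $v$. Hence
$$A(l)\le16+3\cdot8+2\cdot7=54 .$$

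*The decay.* The unitaries $h_u$ and $h_v$ are free, so (3.4) applies to them, with the coefficients $C_1(M)$ of Section 4.1. By (3.6) and Lemma 3.3, the term of type $M$ is bounded by a polynomial in $t$ times $e^{-\sigma tE(M)}$, where
$$E(M)=\sum_{(u,k)\in M}A(u^k)+7D_v .$$
Here $D_u$ and $D_v$ denote the contributions of $u$ and $v$ to $\deg M$. It suffices to show that $E(M)\ge56$ whenever $C_1(M)\neq0$.

Theorem 4.1 gives $A(u^k)\ge4(|k|+1)$. Moreover $A(u^k)$ is a multiple of $8$, because the exponent sums of $a$ and $b$ in $u^k$ vanish. If $n_u$ is the number of pairs $(u,k)$ in $M$, we get
$$E(M)\ge4(D_u+n_u)+7D_v .$$

If $C_1(M)\ne0$, then $g^4$ has a planar filling of type $M$ over the basis $u,v$. The exponent sums of $g$ vanish, so $D_u$ and $D_v$ are even. Since $g\ne1$, Theorem 4.1 also gives $\#M\ge5$. By Proposition 4.1, $\deg M\ge8$, and $\deg M\ge10$ if $D_u$ and $D_v$ are both positive. Four cases remain.

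1. If $D_u=0$, then $E(M)\ge7\cdot8=56$.
2. If $D_v=0$, then $E(M)\ge4(8+5)=52$. As $E(M)$ is a multiple of $8$, it is at least $56$.
3. If $D_u>0$ and $D_v=2$, then $D_u\ge8$ and $n_u\ge3$, so $E(M)\ge44+14=58$.
4. If $D_u>0$ and $D_v\ge4$, then $E(M)\ge4\deg M+4n_u+3D_v\ge40+4+12=56$.

This proves Theorem 2.3. ∎
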